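\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{note}[thm]{Note}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Hyp}{\mathbf{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Isom}{Iso}

\begin{document}

\title[Centers of Jordan domains]{Centers of Jordan domains\\ via hyperbolic averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using centroids in the Poincar\'e metric, we give a short proof of the theorem of Belegradek and Ghomi on continuous equivariant selection of interior points from Jordan domains in Riemannian surfaces, with values prescribed on a closed family of domains. The selection is given by one formula, which involves no choices and does not refer to the group. In particular the center of mass and the Steiner point of convex planar domains extend canonically to all Jordan domains.
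\end{abstract}

\maketitle

\section{Introduction}

Is there a rule which marks an interior point in every Jordan domain, and moves that point only slightly when the domain is perturbed? This question of Calabi was answered by Belegradek and Ghomi, first for $C^1$ domains \cite{BG2020} and then in general \cite{BG2023}. Here we give a short proof of the general result by writing down such a rule.

Throughout, $M$ is a connected Riemannian surface without boundary, not necessarily complete or orientable, with distance function $\delta$ and isometry group $\Isom(M)$. A \emph{Jordan domain} $D\subset M$ is the image of a topological embedding $\alpha\colon B^2\to M$ of the closed unit disk, which is said to \emph{parametrize} $D$. By invariance of domain, the interior $\inte(D)$ is the image of the open disk. The set $\D(M)$ of Jordan domains is topologized by uniform convergence of parametrizations, that is, by the metric
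$$
d(D,E):=\inf_{\alpha,\beta}\;\max_{x\in B^2}\,\delta\big(\alpha(x),\beta(x)\big),
$$
where $\alpha$ and $\beta$ parametrize $D$ and $E$. Since any two parametrizations of $D$ differ by a homeomorphism of $B^2$, one may keep $\alpha$ fixed in the infimum, which yields the triangle inequality. Also $d$ dominates the Hausdorff distance, and is invariant under $\Isom(M)$. For $A\subset\D(M)$, a continuous map $c\colon A\to M$ is called a \emph{center} if $c(D)$ always belongs to $\inte(D)$. When $A$ is invariant under a group $G\leq\Isom(M)$, the center is \emph{$G$-equivariant} if it commutes with all elements of $G$. We prove:

\begin{thm}[Belegradek--Ghomi {\cite[Thm.~1.1]{BG2023}}]\label{thm:main}
Let $G$ be a subgroup of $\Isom(M)$, and $A\subset\D(M)$ be closed, $G$-invariant, and possibly empty. For every $G$-equivariant center $c$ on $A$ there is a $G$-equivariant center $\ol c$ on $\D(M)$ with $\ol c|_A=c$.
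\end{thm}

The argument in \cite{BG2023}, which is stated for closed $G$, is the only earlier proof that we know. It reduces $G$ to a group of isometries of a space form, and stratifies $\D(M)$ by symmetry type. Conformal maps and the slice theorem \cite{Palais1961} then yield a fiber bundle over the orbit space of each stratum. Sections of these bundles are extended by a theorem of Palais \cite{Palais1966}, and are joined by an equivariant Tietze theorem. Of all this we keep the metric $d$ and the idea of using conformal maps. In Section \ref{sec:centroids} we observe that the Poincar\'e metric gives a centroid to any compactly supported probability measure in $\inte(D)$, and that this centroid varies continuously with $D$. In Section \ref{sec:equiv} we cut off a Urysohn function near its maximum to obtain a measure $\mu_D$ which collapses to the point $c(D)$ when $D\in A$. Then $\ol c(D)$ is the centroid of $\mu_D$. No bundles, strata, orbit spaces, extension theorems, or boundary values of conformal maps are needed. In Section \ref{sec:canonical} we apply the formula to a question on canonical centers raised in \cite{BG2023}.

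The ingredients are classical. Averaging by a center of mass is a standard source of equivariant maps in the work of Grove and Karcher \cite{GK1973,Karcher1977}. Conformally natural barycenters are due to Douady and Earle \cite{DE1986}; see \cite{JK2025} for measures inside the disk. The centroid used here is the one studied by Galperin \cite{Galperin1993}, which is computed linearly in the hyperboloid model. Extending a map by averages with weights built from distances is familiar from Dugundji's theorem \cite{Dugundji1951}. Our contribution is to combine these ideas through the measures $\mu_D$.

\begin{note}\label{note:facts}
Besides the Jordan curve theorem and elementary complex analysis, we use the following textbook results. \emph{Uniformization:} a simply connected Riemannian surface is conformally diffeomorphic to the Riemann sphere, the plane $\C$, or the open unit disk $\Delta$. \emph{Riemann's theorem:} a bounded simply connected domain in $\C$ can be mapped biholomorphically onto $\Delta$, with any given point sent to $0$. \emph{Montel's theorem:} a uniformly bounded sequence of holomorphic functions has a locally uniformly convergent subsequence. Finally, conformal self-diffeomorphisms of the hyperbolic plane are isometries, by the Schwarz--Pick lemma, and so in the hyperboloid model they are restrictions of linear maps \cite[Sec.~3.2]{Ratcliffe}. Conformal maps are allowed to reverse orientation.
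\end{note}

\section{Hyperbolic Centroids}\label{sec:centroids}

A \emph{weighted domain} is a pair $(D,\mu)$, where $D\in\D(M)$ and $\mu$ is a Borel probability measure with compact support in $\inte(D)$. We write $(D_i,\mu_i)\to(D,\mu)$ if $D_i\to D$, some compact set $K\subset\inte(D)$ supports $\mu$ and all but finitely many $\mu_i$, and $\int h\,d\mu_i\to\int h\,d\mu$ for every continuous function $h$ on $K$. Our first goal is:

\begin{prop}\label{prop:centroid}
Each weighted domain has a centroid $b(D,\mu)\in\inte(D)$ such that:
\begin{enumerate}
\item[(i)] $b(D,\mu)=p$ if $\mu$ is the unit mass at $p$;
\item[(ii)] $b(\rho(D),\rho_*\mu)=\rho(b(D,\mu))$ for all $\rho\in\Isom(M)$;
\item[(iii)] $b(D_i,\mu_i)\to b(D,\mu)$ whenever $(D_i,\mu_i)\to(D,\mu)$.
\end{enumerate}
\end{prop}

Let $V:=\{(x,y,z)\in\R^3\mid z>\sqrt{x^2+y^2}\}$, which is an open convex cone. We realize the hyperbolic plane $\Hyp^2$ as the sheet of $z^2-x^2-y^2=1$ contained in $V$, and let $\pi\colon V\to\Hyp^2$ be the radial projection. By a \emph{chart} of $D$ we mean a conformal diffeomorphism $f\colon\inte(D)\to\Hyp^2$. The next lemma is a weak form of Carath\'eodory's kernel theorem \cite[Thm.~1.8]{Pommerenke}, and we include the usual normal family argument.

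\begin{lem}\label{lem:charts}
Every $D\in\D(M)$ has a chart. Furthermore, if $D_i\to D$, then:
\begin{enumerate}
\item[(a)] each compact set $K\subset\inte(D)$ lies in $\inte(D_i)$ for large $i$;
\item[(b)] along a subsequence there are charts $f_i$ of $D_i$, and a chart $f$ of $D$, with $f_i\to f$ and $f_i^{-1}\to f^{-1}$ uniformly on compact sets.
\end{enumerate}
\end{lem}

\begin{proof}
Lift $D$ homeomorphically to the universal cover of $M$. The covering map is locally injective, and is injective on the compact lift, so it is injective on a neighborhood of the lift. Since a disk cannot fill the sphere, uniformization now identifies a neighborhood of $D$ conformally with an open subset of $\C$. Thus we may assume that $D$ and the $D_i$ lie in $\C$, with parametrizations $\alpha_i\to\alpha$ converging uniformly. We may also replace $\Hyp^2$ by its conformal copy $\Delta$. Then charts exist by Riemann's theorem.

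(a) The loop $\alpha|_{\partial B^2}$ has winding number $\pm1$ about each $p\in K$. As soon as $\max|\alpha_i-\alpha|<\dist(K,\partial D)$, the linear homotopy from this loop to $\alpha_i|_{\partial B^2}$ avoids $K$. So $\alpha_i|_{\partial B^2}$ also winds about $p$, and hence $p\in\inte(D_i)$.

(b) Fix $p\in\inte(D)$. For large $i$ let $f_i\colon\inte(D_i)\to\Delta$ be biholomorphic with $f_i(p)=0$, and set $g_i:=f_i^{-1}$. Both sequences are uniformly bounded. By (a) and Montel's theorem, applied on an exhaustion of $\inte(D)$, we may pass to a subsequence such that $f_i\to f$ on $\inte(D)$ and $g_i\to g$ on $\Delta$, locally uniformly. Since $|f|\leq1$ and $f(p)=0$, the maximum principle gives $|f|<1$. So $g_i\circ f_i=\mathrm{id}$ passes to the limit $g\circ f=\mathrm{id}$. In particular $g$ is not constant, and $g(\Delta)$ is open. But $g(\Delta)\subset D$, because $g_i(\Delta)\subset D_i$. Hence $g(\Delta)\subset\inte(D)$, and $f_i\circ g_i=\mathrm{id}$ passes to the limit $f\circ g=\mathrm{id}$ as well.
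\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:centroid}]
Regard a chart $f$ of $D$ as a map into $\R^3$. As $f$ takes the support of $\mu$ to a compact subset of the convex set $V$, we have $\int f\,d\mu\in V$. Set
\begin{equation}\label{eq:b}
b(D,\mu):=f^{-1}\circ\pi\left(\int f\,d\mu\right).
\end{equation}
Any other chart of $D$ has the form $L\circ f$, where $L$ is a linear map of $\R^3$ preserving $\Hyp^2$. Since $L$ commutes with integration and with $\pi$, the point $b(D,\mu)$ is independent of the chart. Now (i) is immediate, and (ii) follows by using $f\circ\rho^{-1}$ as the chart of $\rho(D)$.

For (iii), take the charts of Lemma \ref{lem:charts}(b). Along the corresponding subsequence,
$$
\left|\int f_i\,d\mu_i-\int f\,d\mu\right|\leq\max_K|f_i-f|+\left|\int f\,d\mu_i-\int f\,d\mu\right|\longrightarrow0.
$$
As $\pi$ is continuous and $f_i^{-1}\to f^{-1}$ locally uniformly, $b(D_i,\mu_i)\to b(D,\mu)$ along this subsequence. The same reasoning applies within any given subsequence, so the whole sequence converges.
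\end{proof}

\section{Equivariant Centers}\label{sec:equiv}

Here we choose the measures and complete the proof of Theorem \ref{thm:main}. Give $\D(M)\times M$ the metric $d+\delta$, and consider the disjoint subsets
$$
Z:=\big\{(D,p)\mid p\notin\inte(D)\big\},\qquad\qquad \Gamma:=\big\{(D,c(D))\mid D\in A\big\}.
$$
Lemma \ref{lem:charts}(a), applied to compact neighborhoods of interior points, shows that $Z$ is closed. Also $\Gamma$ is closed, since $A$ is closed and $c$ is continuous. Thus the Urysohn function
$$
\phi_D(p):=\frac{\dist\big((D,p),Z\big)}{\dist\big((D,p),Z\big)+\dist\big((D,p),\Gamma\big)}
$$
is continuous in $(D,p)$, where distance to the empty set is taken to be $1$. It has values in $[0,1]$, vanishes exactly on $Z$, and equals $1$ exactly on $\Gamma$. So $m_D:=\max\phi_D$ is attained and positive, and $m_D=1$ if and only if $D\in A$. Let
$$
w_D:=\max\big\{\phi_D-m_D^2,\,0\big\}.
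$$
If $D\notin A$, then $m_D^2<m_D$, so the continuous function $w_D$ has positive integral with respect to the area measure $\sigma$ of $M$. Hence we may define
\begin{equation}\label{eq:mu}
\mu_D:=\begin{cases}
w_D\,\sigma\big/\int w_D\,d\sigma, & D\notin A,\\[3pt]
\text{the unit mass at $c(D)$}, & D\in A.
\end{cases}
\end{equation}
In both cases $\mu_D$ is supported in $\{\phi_D\geq m_D^2\}$, which is a compact subset of $\inte(D)$. So $(D,\mu_D)$ is a weighted domain.

\begin{lem}\label{lem:measures}
If $D_i\to D$, then $(D_i,\mu_{D_i})\to(D,\mu_D)$.
\end{lem}

\begin{proof}
For large $i$ the domains $D_i$ lie in a fixed compact neighborhood of $D$, outside of which $\phi_{D_i}$ and $\phi_D$ vanish. So joint continuity of $\phi$ implies that $\phi_{D_i}\to\phi_D$ uniformly on $M$. Hence $m_{D_i}\to m_D$, and $w_{D_i}\to w_D$ uniformly. It follows that, for each $0<\epsilon<m_D^2$, the compact set
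$$
K_\epsilon:=\big\{\phi_D\geq m_D^2-\epsilon\big\}\subset\inte(D)
$$
contains $\{\phi_{D_i}\geq m_{D_i}^2\}$ for large $i$, and so supports $\mu_{D_i}$ as well as $\mu_D$.

Fix one of these sets $K$, and a continuous function $h$ on $K$. If $D\notin A$, then $D_i\notin A$ for large $i$, and the densities in \eqref{eq:mu} converge uniformly. So $\int h\,d\mu_{D_i}\to\int h\,d\mu_D$. If $D\in A$, then as $\epsilon\to0$ the compact sets $K_\epsilon$ decrease to $\{\phi_D=1\}=\{c(D)\}$. Thus any neighborhood of $c(D)$ contains the support of $\mu_{D_i}$ for large $i$, and $\int h\,d\mu_{D_i}\to h(c(D))=\int h\,d\mu_D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Set
\begin{equation}\label{eq:c}
\ol c(D):=b(D,\mu_D)\in\inte(D).
\end{equation}
By Proposition \ref{prop:centroid}(i), $\ol c=c$ on $A$. By Lemma \ref{lem:measures} and Proposition \ref{prop:centroid}(iii), $\ol c$ is continuous. Each $\rho\in G$ acts on $\D(M)\times M$ as an isometry which preserves $Z$ and $\Gamma$, so $\phi_{\rho(D)}\circ\rho=\phi_D$. As $\rho$ also preserves $\sigma$ and commutes with $c$, we obtain $\mu_{\rho(D)}=\rho_*\mu_D$. Thus $\ol c(\rho(D))=\rho(\ol c(D))$ by Proposition \ref{prop:centroid}(ii).
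\end{proof}

\section{Canonical Centers}\label{sec:canonical}

In \cite[Sec.~5]{BG2023} the classical centers of convex domains are extended canonically to planar domains of class $C^2$, and it is asked how to do so on all of $\D(\R^2)$ or $\D(M)$. Formula \eqref{eq:c} gives an answer, in the sense that $\ol c$ is determined by $M$, $A$, and $c$ alone, and commutes with every isometry which preserves $A$ and $c$. For instance, let $A\subset\D(\R^2)$ be the set of convex domains, which is closed since Hausdorff limits of convex sets are convex. The center of mass and the Steiner point are centers on $A$ which commute with similarities \cite[Sec.~5.4.1]{Schneider}. A rescaling of \eqref{eq:c}, similar to the one in \cite[Thm.~3.10]{BG2023}, retains this larger symmetry:

\begin{thm}\label{thm:similar}
Let $G$ be the group of similarities of $\R^2$, and $c$ be a $G$-equivariant center on a closed $G$-invariant set $A\subset\D(\R^2)$. Write $\ell$ for the diameter of $D$. Then
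$$
\widehat c(D):=\ell\;\ol c\,(D/\ell)
$$
is a $G$-equivariant center on $\D(\R^2)$ which agrees with $c$ on $A$.
\end{thm}

\begin{proof}
Since $\ell$ is positive and continuous in $D$, the map $\widehat c$ is a center. For $D\in A$ we have $\widehat c(D)=\ell\,c(D/\ell)=c(D)$. Let $g(x)=r\rho(x)+v$, where $r>0$, $\rho\in O(2)$, and $v\in\R^2$. Then $g(D)$ has diameter $r\ell$, and $g(D)/(r\ell)=\rho(D/\ell)+v/(r\ell)$. As $\ol c$ commutes with isometries,
$$
\widehat c(g(D))=r\ell\,\rho\big(\ol c(D/\ell)\big)+v=g\big(\widehat c(D)\big).\qedhere
$$
\end{proof}

\end{document}
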